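\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\arr}{\rightarrow}
\newcommand{\leads}{\rightsquigarrow}
\newcommand{\up}{\nearrow}
\newcommand{\down}{\searrow}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Essential words and fibre bundles]{Essential words and the fibre bundle
structure of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond and Slofstra proved that the (rationally) smooth Schubert varieties of
finite type are exactly those which are iterated fibre bundles of (rationally)
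smooth Grassmannian Schubert varieties. Their proof rests on pattern avoidance
in the classical types and on computer searches in the exceptional types. We
deduce the theorem directly from the Carrell-Peterson criterion, using neither.
The main observation is that if $w$ is rationally smooth, then every minimal
element outside the Bruhat interval $[e,w]$ has a unique reduced word. This
turns the problem into one about walks in the Dynkin diagram.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field,
with Weyl group $W$. In type $A$, Ryan \cite{Ry87} and Wolper \cite{Wo89}
showed that every smooth Schubert variety is a tower of Grassmannian bundles.
Richmond and Slofstra \cite{RS16} found the generalization to all $G$: a
Schubert variety in a partial flag variety of $G$ is (rationally) smooth
exactly when it is a tower of fibre bundles whose fibres are (rationally)
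smooth Schubert varieties in generalized Grassmannians. The purpose of this
paper is to give an elementary proof of their theorem, in all finite types, for
all partial flag varieties, and in all characteristics.

The difficulty lies in finding one projection to a generalized Grassmannian
which restricts to a fibre bundle on the Schubert variety. In \cite{RS16} this
is done in three stages. The first is a factorization theorem for $w$ or
$w^{-1}$ at a leaf of the Dynkin diagram, with a list of the possible factors.
It combines work of Gasharov, Lascoux, Billey, Billey-Postnikov and Oh-Yoo
\cite{Ga98,La98,Bi98,BP05,OY10}, proceeds type by type, and requires exhaustive
computation in the exceptional groups. The second is a study of the listed
factors, and the third is an induction that removes the ambiguity between $w$
and $w^{-1}$. Recent papers such as \cite{GG25,HLL26} build on these results,
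and we know of no other proof of them.

Our argument replaces all three stages. We describe the Bruhat interval $[e,w]$
by the minimal elements of its complement. When $w$ is rationally smooth, a
rank two consequence of the Carrell-Peterson criterion shows that these
elements admit no braid moves. They are therefore walks in the Dynkin diagram,
and in simply-laced type they are paths. The same rank two lemma shows that no
two of these walks cross, in a sense defined below. An extremal choice among
their endpoints then gives the projection. Types $A$, $D$ and $E$ are handled by
one argument, and a double edge adds two cases to one proof. Peterson's theorem,
that rationally smooth Schubert varieties of simply-laced type are smooth, comes
out along the way. We do not need, and do not reprove, the list of rationally
smooth Grassmannian Schubert varieties of the remaining types
\cite[Theorem 3.8]{RS16}.

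Several ingredients come from earlier work. The minimal elements outside
$[e,w]$ form the essential set of Reiner, Woo and Yong \cite{RWY11}, which has
its origins in \cite{Fu92,LS96}. The rank two lemma is one direction of
Hultman's broken rhombus criterion \cite[Theorem 5.3]{Hu11}; see also Dyer
\cite{Dy91,Dy01}. In type $A$, our description of the essential set corresponds
to the fact that smooth Schubert varieties are defined by non-crossing
inclusions, as in Gasharov and Reiner \cite{GR02}. Woo \cite{Woo18} studied an
analogue of being defined by inclusions in type $B$. The view of elements with
a unique reduced word as walks goes back to Lusztig \cite{Lu83}. Finally, the
passage from combinatorics to fibre bundles in Sections \ref{S:char} and
\ref{SS:tower} follows the ideas of \cite{RS16}. We include proofs of this
passage and of the rank two lemma, so that only the standard facts of Section
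\ref{S:background} are assumed.

\section{Background and terminology}\label{S:background}

The ground field $\Bbbk$ is algebraically closed, of any characteristic. Fix a
Borel subgroup $B\subset G$ and a maximal torus in it, and let $S$ be the set
of simple reflections of $W$. We write $\ell$ for length, $\leq$ for Bruhat
order, $S(w)=\{s\in S: s\leq w\}$ for the support of $w$, and $D_L(w)$,
$D_R(w)$ for its descent sets. A subset $J\subseteq S$ determines subgroups
$W_J$ and $P_J=BW_JB$. The shortest element of $xW_J$ is denoted by $x^J$, and
$W^J$ is the set of all such elements. For $w\in W^J$, put
\[
  X^J(w)=\overline{BwP_J}/P_J,\qquad
  P^J_w(t)=\sum_{x\in[e,w]\cap W^J}t^{\ell(x)}.
\]
The Schubert variety $X^J(w)$ is irreducible of dimension $\ell(w)$, and is the
union of the cells $BxP_J/P_J$ with $x\in[e,w]\cap W^J$. A \emph{generalized
Grassmannian} is the quotient of a semisimple group by a maximal parabolic
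subgroup, and its Schubert varieties are called \emph{Grassmannian}. For
$J\subseteq K\subseteq S$, the \emph{parabolic decomposition} of $w\in W^J$ with
respect to $K$ is $w=vu$, where $v=w^K$ and $u\in W_K\cap W^J$. It satisfies
$\ell(w)=\ell(v)+\ell(u)$.

A \emph{word} is a finite sequence in $S$, and we use the same symbol for a
word and its product. A \emph{subword} is a subsequence, and a \emph{factor} is
a consecutive subsequence. We use the following facts from
\cite[Chapters 1--3]{BB05}.
\begin{enumerate}[(B1)]
\item If $\omega$ is any word and $x\leq\omega$, then some reduced word for $x$
  is a subword of $\omega$. If $\omega$ is reduced, then all its subwords are
  $\leq\omega$.
\item The map $x\mapsto x^K$ preserves Bruhat order, as does its left-handed
  version. Hence if $\theta\leq x$, $D_L(\theta)=\{a\}$ and
  $D_R(\theta)=\{b\}$, then $\theta\leq pxq$ for all words $p$ avoiding $a$ and
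  $q$ avoiding $b$.
\item If $x\leq w$ and $s\in D_R(w)$, then $xs\leq w$.
\item Any two reduced words of an element are connected by braid moves,
  including commutations.
\end{enumerate}

We need only two properties of the Dynkin diagram. First, it is a forest.
Second, a component of rank at least three with a multiple edge is a line with
exactly one multiple edge, and this edge is double. A \emph{walk} is a nonempty
word whose consecutive letters are adjacent in the diagram. If $a$ and $b$ lie
in one component, the \emph{path} $c(a,b)$ is the shortest walk from $a$ to
$b$. It is a subword of every walk from $a$ to $b$.

Smooth varieties are rationally smooth. Both properties are local, and each
holds for a product of two irreducible varieties if and only if it holds for
both factors (for rational smoothness, this is the K\"unneth formula). The
\emph{Bruhat graph} of $w$ has vertex set $[e,w]$, with $x$ and $y$ joined when
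$x^{-1}y$ is a reflection.

\begin{thm}[Carrell-Peterson \cite{Ca94}]\label{T:CP}
The variety $X^\emptyset(w)$ is rationally smooth if and only if every vertex of
the Bruhat graph of $w$ has degree $\ell(w)$.
\end{thm}

The characteristic plays no role here, since rational smoothness is detected by
Kazhdan-Lusztig polynomials \cite[Appendix]{KL79}. We call $w$ \emph{rationally
smooth} when these conditions hold. The second condition shows that $w^{-1}$ is
then rationally smooth as well.

\section{Main results}\label{S:main}

We first state the results of \cite{RS16} that will be proved.

\begin{defn}
Let $J\subseteq K\subseteq S$ and $w\in W^J$. The parabolic decomposition $w=vu$
with respect to $K$ is a \emph{Billey-Postnikov (BP) decomposition with respect
to $(J,K)$} if $P^J_w=P^K_v\,P^J_u$.
\end{defn}

\begin{thm}[{\cite[Theorem 3.3 and Proposition 4.2]{RS16}}]\label{T:bundle}
For a parabolic decomposition $w=vu$ as above, the following are equivalent.
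\begin{enumerate}[(a)]
\item It is a BP decomposition with respect to $(J,K)$.
\item $(au)^J\leq u$ for every $a\in S(v)\cap K$.
\item The projection $X^J(w)\arr X^K(v)$ is a Zariski-locally trivial bundle
  with fibre $X^J(u)$.
\end{enumerate}
\end{thm}

This is the easy part of the theory. Richmond and Slofstra also prove it for
Kac-Moody groups, which we do not consider. The hard part is existence.

\begin{thm}[{\cite[Theorem 3.6]{RS16}}]\label{T:exist}
Let $e\neq w\in W^J$, and suppose that $X^J(w)$ is rationally smooth. Then for
some $s\in S(w)\setminus J$, the element $w$ has a BP decomposition $w=vu$ with
respect to $(J,K)$, where $K=S\setminus\{s\}$. If $W$ is simply-laced, $s$ can
be chosen so that $v$ is the maximal element of $W_{S(v)}\cap W^K$.
\end{thm}

Together these give the main theorem of \cite{RS16}.

\begin{thm}[{\cite[Corollary 3.7]{RS16}}]\label{T:tower}
Let $w\in W^J$ and $m=|S(w)\setminus J|$. The variety $X^J(w)$ is rationally
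smooth if and only if there is a tower
\[
  X^J(w)=X_0\arr X_1\arr\cdots\arr X_m=\Spec\Bbbk
\]
of Zariski-locally trivial bundles whose fibres are rationally smooth
Grassmannian Schubert varieties. It is smooth if and only if there is such a
tower with smooth fibres, or equivalently with smooth morphisms.
\end{thm}

\begin{cor}[Peterson; see \cite{CK03}]\label{C:peterson}
If $W$ is simply-laced, every rationally smooth $X^J(w)$ is smooth.
\end{cor}

The new ingredient concerns the following elements.

\begin{defn}
An element is \emph{essential} for $w$ if it is minimal in
$W_{S(w)}\setminus[e,w]$. For $a,b\in S$ we write $a\leads b$ if $a$ and $b$ lie
in one component of the Dynkin diagram and $c(a,b)\leq w$.
\end{defn}

Thus we take the essential set of \cite{RWY11} and discard the simple
reflections outside $S(w)$. Every essential element has length at least two.

\begin{thm}\label{T:essential}
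Let $w\in W$ be rationally smooth.
\begin{enumerate}[(1)]
\item Every essential element has a unique reduced word, and this word is a
  walk. We call it an \emph{essential word}.
\item Let $\zeta$ and $\zeta'$ be essential words, from $a$ to $b$ and from $a'$
  to $b'$ respectively. If $a\leads b'$ and $a'\leads b$, then $\zeta=\zeta'$.
\end{enumerate}
\end{thm}

We say that two distinct essential words \emph{cross} if $a\leads b'$ and
$a'\leads b$. Part (2) says that this never happens.

\begin{example}
Each of the two singular elements of type $A_3$ violates one part of Theorem
\ref{T:essential}. The only essential element for $s_1s_2s_3s_2s_1$ is
$s_2s_1s_3s_2$, which has two reduced words. The essential elements for
$s_2s_1s_3s_2$ are $s_1s_2s_3$ and $s_3s_2s_1$, and they cross. In contrast, the
smooth element $w=s_2s_1s_2s_3s_2$ has the single essential word $s_3s_2s_1$.
Our proof selects its last letter $s=s_1$, and produces the BP decomposition
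$w=(s_2s_1)(s_2s_3s_2)$.
\end{example}

\section{Characterization of Billey-Postnikov decompositions}\label{S:char}

For any parabolic decomposition $w=vu\in W^J$, multiplication gives a
length-additive injection
\begin{equation}\label{E:mult}
  ([e,v]\cap W^K)\times([e,u]\cap W^J)\longrightarrow[e,w]\cap W^J.
\end{equation}
So $P^J_w(1)\geq P^K_v(1)P^J_u(1)$. Equality holds if and only if
\eqref{E:mult} is onto, and this is the case if and only if $w=vu$ is a BP
decomposition.

\begin{proof}[Proof of Theorem \ref{T:bundle}]
(a)$\Rightarrow$(b). If $a\in S(v)\cap K$, then $(au)^J\leq au\leq w$ by (B1).
Thus $(au)^J$ is in the image of \eqref{E:mult}. It lies in $W_K$, so it is
$\leq u$.

(b)$\Rightarrow$(c). Put $I=S(v)$ and $F=X^J(u)\subseteq P_K/P_J$, and let
$\pi:G/P_J\arr G/P_K$ be the projection. Since
$P_{\{a\}}uP_J\subseteq BuP_J\cup BauP_J$, condition (b) shows that $F$ is stable
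under $P_{I\cap K}=P_I\cap P_K$. Hence for $g\in P_I$, the part of $P_IF$ lying
over $gP_K$ is $gF$.

The variety $X^K(v)$ lies in the orbit $P_IP_K/P_K$, which is a flag variety of
the Levi subgroup of $P_I$. The orbit map has sections over the translates of
the big cell. So $X^K(v)$ is covered by open subsets $U$ with sections
$\gamma:U\arr P_I$. The isomorphism
\[
  U\times P_K/P_J\arr\pi^{-1}(U),\qquad (y,z)\mapsto\gamma(y)z,
\]
takes $U\times F$ onto $P_IF\cap\pi^{-1}(U)$. Therefore
$E=P_IF\cap\pi^{-1}(X^K(v))$ is closed, and is a locally trivial bundle over
$X^K(v)$ with fibre $F$. In particular it is irreducible of dimension
$\ell(w)$. Since $Bv\subseteq P_I$, it contains the cell $BwP_J/P_J$, and so
$E=X^J(w)$.

(c)$\Rightarrow$(a). The fibre $X^J(w)\cap P_K/P_J$ is irreducible of dimension
$\ell(u)$ and contains $X^J(u)$, so it equals $X^J(u)$. Let $v'u'$ be the
parabolic decomposition of an element of $[e,w]\cap W^J$. Then $v'\leq v$ by
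(B2). Also $u'\leq w$, so $u'P_J$ lies in this fibre and $u'\leq u$. Hence
\eqref{E:mult} is onto.
\end{proof}

\section{Essential words of rationally smooth elements}\label{S:essential}

In this section $w$ is rationally smooth, and we prove Theorem
\ref{T:essential}.

\subsection{The rank two lemma}

The proof of the next lemma is essentially Hultman's \cite{Hu11}.

\begin{lemma}\label{L:ranktwo}
Let $\sigma\neq\tau$ in $S$, let $x,z^{-1}\in W^{\{\sigma,\tau\}}$, and let
$r\geq2$ be at most the order of $\sigma\tau$. If $xyz\leq w$ for both elements
$y\in W_{\{\sigma,\tau\}}$ of length $r-1$, then $xyz\leq w$ for some
$y\in W_{\{\sigma,\tau\}}$ of length $r$.
\end{lemma}

\begin{proof}
Take a plane spanned by roots, and let $D$ be the dihedral group generated by
the reflections in the roots of this plane. The positive roots in the plane give
$D$ its own length function and Bruhat order. Each coset of $D$ has the form
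$x_0D$ for a unique $x_0$ keeping these roots positive. For such a root $\beta$
and $y\in D$,
\[
  x_0y<x_0ys_\beta\iff x_0y\beta>0\iff y\beta>0.
\]
So $y\mapsto x_0y$ preserves order, and $\{y\in D:x_0y\leq w\}$ is a lower ideal
of $D$.

Two elements of $D$ differ by a reflection exactly when their lengths have
opposite parity. A nonempty lower ideal of $D$ is of one of two kinds. If it has
a unique maximal element, of length $h$, then each of its elements has $h$
neighbours in the ideal. Otherwise it has two maximal elements of the same
length $h\geq 1$. These have $h$ neighbours in the ideal, while each of their
neighbours has $h+1$. In the second case we call the coset \emph{broken}.

Suppose that broken cosets exist, and let $g\leq w$ have maximal length among
the elements of $[e,w]$ lying in one. Then $g$ is maximal in the ideal of every
broken coset containing it. Choose a neighbour $gt\leq w$ in one such coset. The
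reflections other than $t$ are partitioned by the groups $D$ containing $t$. For
each such $D$, the vertices $gt$ and $g$ have equally many neighbours in $gD$ if
this coset is not broken, and $gt$ has one more if it is. So $gt$ has larger
degree than $g$, contrary to Theorem \ref{T:CP}.

Thus no coset is broken. The lemma is the case
$D=z^{-1}W_{\{\sigma,\tau\}}z$, where the hypotheses ensure that the simple
reflections of $D$ are $z^{-1}\sigma z$ and $z^{-1}\tau z$, and that $x_0=xz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:essential}(1)]
Suppose that an essential element has a reduced word $xy_0z$, where $y_0$ is the
longest element of some $W_{\{\sigma,\tau\}}$. Then
$x,z^{-1}\in W^{\{\sigma,\tau\}}$, and minimality gives $xyz\leq w$ for all
$y<y_0$. Lemma \ref{L:ranktwo} now gives $xy_0z\leq w$, which is false. So no
braid move applies to a reduced word of an essential element. In particular
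consecutive letters do not commute, and the word is unique by (B4).
\end{proof}

We will use two consequences of (B1) without comment. Proper subwords of an
essential word are $\leq w$. And a word in the letters of $S(w)$, reduced or
not, whose product is not $\leq w$ has an essential subword.

The shape of an essential word is now easy to determine. It can have a factor
$\sigma\tau\sigma$ only if $\sigma$ and $\tau$ are joined by a multiple edge, and
if it has no such factor then it is a path. Consider a component of rank at
least three with a double edge. Number its vertices $1,\dots,n$ along the line,
with the double edge joining $k$ and $k+1$. Write $i\up j$ for the increasing
word $i,i+1,\dots,j$ and $i\down j$ for the decreasing word $i,i-1,\dots,j$;
these are empty if $j<i$ and $j>i$ respectively. An essential word cannot
traverse the double edge three times in succession, and cannot turn on a simple
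edge. So if it is not a path, it is either
\[
  \text{a \emph{peak} }\ a\up(k+1)\down b\quad(a,b\leq k),
  \qquad\text{or}\qquad
  \text{a \emph{valley} }\ a\down k\up b\quad(a,b\geq k+1).
\]
Reversing the numbering exchanges peaks and valleys.

\subsection{Proof of Theorem \ref{T:essential}(2)}

Suppose that $\zeta$ and $\zeta'$ cross. They lie in one component of the
diagram, and are incomparable in Bruhat order. If the component has rank two,
they are its two elements of some length $r\geq2$, contrary to Lemma
\ref{L:ranktwo} with $x=z=e$. So we may assume that the rank is at least three.

The plan is the same in each case. We write $\zeta=pyq$ and $\zeta'=p'y'q'$,
where $y$ and $y'$ are the two elements of some length $r$ in a group
$W_{\{\sigma,\tau\}}$, and we put
\[
  x=pp',\qquad z=qq'.
\]
We check that $x,z^{-1}\in W^{\{\sigma,\tau\}}$, that $xyz\geq\zeta$, and that
$xy'z\geq\zeta'$. Lemma \ref{L:ranktwo} then gives an $\epsilon\in
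W_{\{\sigma,\tau\}}$ of length $r-1$ such that the word
\[
  \omega=p\,p'\,\epsilon\,q\,q'
\]
has an essential subword $\theta$. Finally we show that there is no such
$\theta$.

\medskip
\emph{Case 1: $\zeta$ and $\zeta'$ are paths.} This is the only case in
simply-laced type.

First suppose that $c(a,b')$ and $c(a',b)$ have a letter in common. Embed both
in one reduced word for $w$. Follow the path that reaches this letter no later
than the other, and then continue along the other. This gives a subword which is
a walk from $a$ to $b$ or from $a'$ to $b'$. So $\zeta\leq w$ or $\zeta'\leq w$,
a contradiction.

Hence the two paths are disjoint. Consider the shortest path in the diagram from
$c(a,b')$ to $c(a',b)$, and let $o$ be its first vertex. It is traversed
forwards by $\zeta$ and backwards by $\zeta'$. Choose a step $\sigma\tau$ of it,
taking the multiple edge if it has one, and write
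\[
  \zeta=p\,\sigma\tau\,q,\qquad\zeta'=p'\,\tau\sigma\,q'.
\]
The edge $\{\sigma,\tau\}$ divides the component into two sides, with $p,q'$ on
the side of $\sigma$ and $p',q$ on the side of $\tau$. None of these four words
contains $\sigma$ or $\tau$. So $x,z^{-1}\in W^{\{\sigma,\tau\}}$, the words $p$
and $p'$ commute, and so do $q$ and $q'$. By (B2),
\begin{equation}\label{E:upper}
  xyz=p'\zeta q'\geq\zeta,\qquad xy'z=p\zeta'q\geq\zeta'.
\end{equation}

We obtain $\theta$ as in the plan. Since $\omega$ omits one of $\sigma,\tau$, the
walk $\theta$ stays on one side, so it is a subword of $p\sigma q'$ or of
$p'\tau q$. By symmetry assume the former. The walk $p\sigma q'$ goes from $a$ to
$o$, out to $\sigma$ and back to $o$, and on to $b'$. These three legs meet only
at $o$. The leg traversed twice has no multiple edge, by the choice of
$\sigma\tau$, so $\theta$ is a path. It can traverse the first leg only towards
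$o$, and the last only away from $o$. Hence it is a factor of $c(a,\sigma)$,
$c(\sigma,b')$ or $c(a,b')$. All three are $\leq w$, a contradiction.

\medskip
\emph{Case 2: $\zeta$ is a peak and $\zeta'$ is a valley.}

Take $\sigma=k$, $\tau=k+1$, $y=\sigma\tau\sigma$ and $y'=\tau\sigma\tau$, so
that
\[
  p=a\up(k-1),\quad q=(k-1)\down b,\quad
  p'=a'\down(k+2),\quad q'=(k+2)\up b'.
\]
As before $x,z^{-1}\in W^{\{\sigma,\tau\}}$ and \eqref{E:upper} holds, so we
obtain $\theta$. Each of $k$ and $k+1$ occurs once in $\omega$, so $\theta$ is a
path. A letter $i<a$ can occur only in $q$, and then no $i+1$ comes after it. A
letter $i>b'$ can occur only in $p'$, and then no $i-1$ comes before it. So if
$\theta$ is increasing, it is a factor of $c(a,b')$. In the same way, if $\theta$
is decreasing, it is a factor of $c(a',b)$. Either way $\theta\leq w$, a
contradiction.

\medskip
\emph{Case 3: $\zeta$ is a peak and $\zeta'$ is a path or a peak.} Up to
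exchanging the two words and reversing the numbering, this is the last case.

Replacing $w$ by $w^{-1}$ reverses all essential words and preserves crossing.
If $\zeta'$ is a path, we may therefore assume that it is increasing. It is not
a factor of $c(a,b')$ or of $c(a',b)$, so
\begin{equation}\label{E:ineq}
  a'<a\qquad\text{and}\qquad b<b'.
\end{equation}
If $\zeta'$ is a peak, then neither word is a factor of the other, so
\eqref{E:ineq} holds after exchanging them if necessary. For two peaks we may
also assume $a'\leq b$: inverting $w$ and exchanging the words preserves
\eqref{E:ineq} and interchanges $a'$ with $b$.

Put $j=\max(a',b)$. In both situations $j\leq k$ and $j<b'$, so we can write
\[
  \zeta=p\,(j+1)\,j\,q,\qquad\zeta'=p'\,j\,(j+1)\,q',\qquad
  \text{where}\quad q=(j-1)\down b,\quad p'=a'\up(j-1).
\]
One of $p',q$ is empty, both commute with $j+1$, and $p'jq=c(a',b)$. Moreover,
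\begin{equation}\label{E:letters}
  \text{all letters of $p\,(j+1)$ exceed $a'$, and all letters of $(j+1)\,q'$
  exceed $j\geq b$.}
\end{equation}
The words $p'$, $p'j$ and $c(a',b)$ have no left descent other than $a'$. By
\eqref{E:letters}, they remain reduced when preceded by $p$ or $p\,(j+1)$.
Likewise $q$, $jq$ and $c(a',b)$ have no right descent other than $b$, and remain
reduced when followed by $q'$ or $(j+1)\,q'$. It follows that
$x,z^{-1}\in W^{\{j,j+1\}}$. It also follows that the bracketed words in
\[
  x\,(j+1)\,j\,z=\bigl[\,p\,(j+1)\,c(a',b)\,\bigr]\,q',\qquad
  x\,j\,(j+1)\,z=p\,\bigl[\,c(a',b)\,(j+1)\,q'\,\bigr]
\]
are reduced. They contain $\zeta$ and $\zeta'$ respectively. By (B1) and (B2),
the two products are $\geq\zeta$ and $\geq\zeta'$, so we obtain $\theta$, with
$\epsilon\in\{j,j+1\}$.

The word $\theta$ is a subword of neither $p\epsilon q$ nor $p'\epsilon q'$,
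since these are proper subwords of $\zeta$ and $\zeta'$. If $\theta$ used a
letter of $q$, then $p'$ would be empty, and $\theta$ would lie in $p\epsilon q$
because no letter of $q$ is adjacent to a letter of $q'$. Therefore $\theta$
starts at a letter $g$ of $p$ and ends at a letter $f$ of $p'\epsilon q'$. In
particular $a'<g\leq k+1$. There are four possible shapes.

\begin{itemize}
\item \emph{$\theta$ is an increasing path.} Then $a'<g<f$ and $f$ occurs in
$\zeta'$, so $\theta$ is a proper factor of $\zeta'$.

\item \emph{$\theta$ is a valley.} Then $g=k+1$ and
$k+1\leq f\leq\max(k+1,b')$. So $g\leads b$ and $a\leads f$, and $\theta$ crosses
$\zeta$. This was excluded in Case 2.

\item \emph{$\theta$ is a peak.} If its letter $k+1$ is taken from $q'$, then
$\zeta'$ is a peak and $f\geq b'$, so $\theta$ is a proper factor of $\zeta'$.
Otherwise $\theta$ starts in the increasing part of $p$, so $g\geq a$. From its
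first $k+1$ onwards, $\omega$ has no subword $(j+1)\,j$, so $f>j\geq b$. Thus
$\theta$ is a proper factor of $\zeta$.

\item \emph{$\theta$ is a decreasing path.} If $f\geq b$, it is a proper factor
of $\zeta$. If $f<b$, then $f$ is taken from $p'$. The preceding letter
$f+1\leq j$ must come from the increasing part of $p$, so $\theta=(f+1)\,f$.
As $\theta\not\leq w$, every $f$ precedes every $f+1$ in a reduced word for $w$.
Cut $\zeta'$ in the middle of its step $f\,(f+1)$. Both pieces are subwords of
this reduced word, and the first must end before the second begins. So
$\zeta'\leq w$.
\end{itemize}
Each possibility is a contradiction. \qed

\section{Existence of Billey-Postnikov decompositions}\label{S:exist}

For the next three statements, $w$ is a rationally smooth element of $W$. For
$s\in S(w)$ put
\[
  A(s)=\{a\in S: a\leads s\}.
\]

\begin{lemma}\label{L:nested}
If an essential word $\zeta$ goes from $a\in A(s)$ to $b$, then
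$A(b)\subseteq A(s)$.
\end{lemma}

\begin{proof}
Suppose that $d\in A(b)\setminus A(s)$. The letters $a,b,d,s$ lie in one
component, and $c(d,s)\not\leq w$. So $c(d,s)$ has an essential subword, which
being a walk is a factor $\zeta'=c(a',b')$. Every letter of $c(d,s)$ lies on
$c(d,b)$, $c(a,b)$ or $c(a,s)$.

The letter $a'$ is not on $c(a,s)$, as otherwise
$\zeta'\leq c(a',s)\leq c(a,s)\leq w$. In particular $a'\neq a$. So $c(a',b)$ is
a factor of $c(d,b)$ or a proper subword of $\zeta$, and $a'\leads b$. Similarly
$b'$ is not on $c(d,b)$, so $c(a,b')$ is a factor of $c(a,s)$ or a proper subword
of $\zeta$, and $a\leads b'$. Thus $\zeta$ and $\zeta'$ cross, contrary to
Theorem \ref{T:essential}.
\end{proof}

\begin{prop}\label{P:choice}
If $w$ has an essential word, then there is $s\in S(w)\setminus D_R(w)$ such
that every essential word starting in $A(s)$ ends in $s$.
\end{prop}

\begin{proof}
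Among the last letters of essential words, choose $s_0$ so that $A=A(s_0)$ is
minimal under inclusion. By Lemma \ref{L:nested}, an essential word starting in
$A$ ends in a letter $b$ with $A(b)=A$. Two such words would cross, so there is
at most one. Let $s$ be its last letter if it exists, and let $s=s_0$ otherwise.
Then $A(s)=A$, and $s$ is the last letter of some essential word $\zeta$. Since
$\zeta s\leq w$ and $\zeta\not\leq w$, (B3) shows that $s\notin D_R(w)$.
\end{proof}

\begin{lemma}\label{L:criterion}
Let $s\in S(w)$, and suppose that every essential word starting in $A(s)$ ends
in $s$. Let $w=vu$ be the parabolic decomposition with respect to
$K=S\setminus\{s\}$. Then $S(v)\cap K\subseteq D_L(u)$. If $W$ is simply-laced,
then $v$ is the maximal element of $W_{S(v)}\cap W^K$.
\end{lemma}

\begin{proof}
In a reduced word for $v$, each letter other than $s$ is followed somewhere by
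an adjacent letter, since otherwise it would commute to the end and be a right
descent. So every letter begins a subword which is a walk to $s$, and
$S(v)\subseteq A(s)$.

Suppose that $a\in S(v)\cap K$ and $au>u$. Then $vau$ is longer than $w$, so
some essential word $\theta$ is $\leq vau$. As $\theta\not\leq u$, it starts in
$S(v)$, and therefore ends in $s$. Thus $\theta\in W^K$, and (B2) gives
$\theta\leq(vau)^K=v\leq w$, a contradiction.

If $W$ is simply-laced, an essential word starting at $a\in A(s)$ would be the
path $c(a,s)$, which is $\leq w$. So there is no such word, and all of
$W_{S(v)}$ lies below $w$. By (B2), all of $W_{S(v)}\cap W^K$ lies below $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Let $u_0$ be the longest element of $W_J$, and put $w'=wu_0$. Then
$J\subseteq D_R(w')$ and $S(w')=S(w)\cup J$. The variety $X^\emptyset(w')$ is the
preimage of $X^J(w)$ in $G/B$. It is a locally trivial bundle over $X^J(w)$ with
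fibre $P_J/B$, so $w'$ is rationally smooth.

If $w'$ has an essential word, choose $s$ by applying Proposition \ref{P:choice}
to $w'$. Otherwise take any $s\in S(w)\setminus J$. In both cases
$s\in S(w)\setminus J$, and Lemma \ref{L:criterion} applies to $w'$ and $s$. Let
$w=vu$ be the parabolic decomposition with respect to $K=S\setminus\{s\}$, so
that $w'=v(uu_0)$ is that of $w'$. For $a\in S(v)\cap K$ the lemma gives
$auu_0<uu_0$, and hence $(au)^J\leq u$ by (B2). By Theorem \ref{T:bundle}, $w=vu$
is a BP decomposition. The simply-laced assertion is the last part of Lemma
\ref{L:criterion}.
\end{proof}

\subsection{The Ryan-Wolper theorem}\label{SS:tower}

\begin{proof}[Proof of Theorem \ref{T:tower}]
The total space of a Zariski-locally trivial bundle is (rationally) smooth if
and only if the base and the fibre are, and the projection is a smooth morphism
if and only if the fibre is smooth. So it suffices to show that a rationally
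smooth $X^J(w)$ admits a tower of $m$ such bundles whose fibres are Grassmannian
Schubert varieties.

We claim that there are sets $J=J_0\subset\cdots\subset J_m=J\cup S(w)$, growing
by one element at each step, and elements $v_i\in W_{J_i}\cap W^{J_{i-1}}$, such
that
\begin{equation}\label{E:product}
  w=v_m\cdots v_1\qquad\text{and}\qquad P^J_w=\prod_{i=1}^m P^{J_{i-1}}_{v_i}.
\end{equation}
If $m=0$ then $w=e$. Otherwise take $s$ and $w=vu$ from Theorem \ref{T:exist},
and put $v_m=v$ and $J_{m-1}=J_m\setminus\{s\}$. Since $v\in W_{J_m}$, we have
$P^{S\setminus\{s\}}_v=P^{J_{m-1}}_v$. Since \eqref{E:mult} is onto,
$J\cup S(u)=J_{m-1}$. By Theorem \ref{T:bundle} the variety $X^J(u)$ is
rationally smooth, so the claim follows by induction.

Put $w_i=v_m\cdots v_{i+1}\in W^{J_i}$ and $X_i=X^{J_i}(w_i)$. Then
$w_i=w_{i+1}v_{i+1}$ is a parabolic decomposition with respect to $J_{i+1}$, so
\[
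  P^{J_i}_{w_i}(1)\geq P^{J_{i+1}}_{w_{i+1}}(1)\,P^{J_i}_{v_{i+1}}(1)
  \qquad(0\leq i<m).
\]
By \eqref{E:product}, all of these are equalities, and so all of these
decompositions are BP. By Theorem \ref{T:bundle}, each $X_i\arr X_{i+1}$ is
locally trivial with fibre $X^{J_i}(v_{i+1})$. This fibre is a Schubert variety
in the generalized Grassmannian $P_{J_{i+1}}/P_{J_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:peterson}]
By Theorem \ref{T:exist}, each $v_i$ above can be taken maximal in
$W_{S(v_i)}\cap W^{J_{i-1}}$. The fibre $X^{J_{i-1}}(v_i)$ is then a single orbit
of $P_{S(v_i)}$, and so is smooth.
\end{proof}

The proof of Theorem \ref{T:essential}(2) uses the shape of Dynkin diagrams with
a multiple edge, and some input of this kind is unavoidable. With two double
edges, Theorem \ref{T:exist} fails in type $\tilde C_2$, as Gaetz and Gao showed
\cite{GG25}. Its combinatorial form, in which rational smoothness is replaced by
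palindromicity of $P^\emptyset_w$, even fails for the finite Coxeter group $H_3$.
To see this, let $s_1s_2$ have order $3$ and $s_2s_3$ have order $5$. Let $u_0$
be the longest element of $W_{\{s_2,s_3\}}$, and put $w=u_0s_1s_2s_3s_2$. Then
$P^\emptyset_w=(1+t+t^2+t^3+t^4)P^\emptyset_{u_0}$ is palindromic. For each
two-element set $K$, the longest element of $W_K$ is $\leq w$, so a BP
decomposition with respect to $(\emptyset,K)$ would force $K\subseteq D_R(w)$.
But $D_R(w)=\{s_2\}$.

\end{document}
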